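\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{nota}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\curl}{\operatorname{curl}}

\title{\textbf{Ground states of the abelian Higgs model with \textit{M} components: characterization and the stability threshold for semilocal strings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study configurations of least energy and given magnetic flux in the planar abelian Higgs model with $M\ge2$ scalar fields, known as the semilocal model. For coupling $\beta<1$ and any winding number, we prove that the minimum is attained and that every minimizer is a rotationally symmetric Nielsen--Olesen vortex times a constant vector. For $\beta>1$, we prove that these vortices are linearly unstable. This establishes the threshold found numerically by Hindmarsh in 1992, with global minimality on the stable side. The same threshold is obtained for $U(N)$ semilocal strings with equal couplings.
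\end{abstract}

\section{Introduction}

Let $M\ge2$ and $\beta>0$. The semilocal model describes a field $\Phi:\R^2\to\C^M$ coupled to a magnetic potential $A:\R^2\to\R^2$, with energy
\begin{equation}\label{energy}
E(\Phi,A)=\int_{\R^2}|D\Phi|^2+\frac12B^2+\frac\beta2\big(1-|\Phi|^2\big)^2 .
\end{equation}
Here $D_j=\partial_j-iA_j$ and $B=\curl A=\partial_1A_2-\partial_2A_1$. The parameter $\beta$ is the squared ratio of the Higgs mass to the vector mass. We write $\langle a,b\rangle=\sum\bar a_kb_k$ and $J_j=\im\langle\Phi,D_j\Phi\rangle$. Critical points of $E$ solve
\begin{equation}\tag{M-AH}\label{EL}
(D_1^2+D_2^2)\Phi+\beta(1-|\Phi|^2)\Phi=0,\qquad \partial_2B=2J_1,\qquad \partial_1B=-2J_2 .
\end{equation}

Fix an integer $n\ge1$; negative values follow by complex conjugation. A \emph{ground state} is a minimizer of $E$ among all configurations with flux $\int B=2\pi n$. The natural candidates are
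\begin{equation}\label{vortex}
\Phi=f(r)e^{in\theta}X,\qquad A=(n-b(r))\,d\theta,\qquad X\in\C^M,\ |X|=1,
\end{equation}
with $b(0)=n$. Their energy is
\begin{equation}\label{radial}
R(f,b)=2\pi\int_0^\infty\Big(f'^2+\frac{f^2b^2}{r^2}+\frac{b'^2}{2r^2}+\frac\beta2(1-f^2)^2\Big)r\,dr ,
\end{equation}
and we denote the infimum of $R$ by $e_n$. A finite-energy solution of \eqref{EL} of the form \eqref{vortex}, with $f,b>0$ on $(0,\infty)$, will be called an \emph{embedded $n$-vortex}. Its profile is that of the Nielsen--Olesen vortex, which exists for every $\beta$ (see \cite{BC}).

With one component, nonzero flux forces $\Phi$ to vanish somewhere. With $M\ge2$ this is no longer true: the direction $\Phi/|\Phi|$ can carry the whole flux while $|\Phi|\equiv1$. Vachaspati and Ach\'ucarro \cite{VA} pointed out that the strings \eqref{vortex} may be stable in spite of this. Hindmarsh \cite{H} then found, by energy considerations and a numerical study of the linearized problem, that they should be stable for $\beta<1$ and unstable for $\beta>1$. Simulations confirmed this picture \cite{AKPV}, and it is in constant use in the theory of cosmic and electroweak strings (see the review \cite{AV} and, for a recent instance, \cite[Appendix B.2]{CD}).

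For $\beta=1$, the minimizers solve first-order equations \cite{Bo} and form a large family, most of whose members are not of the form \eqref{vortex} (see \cite{H,GORS}). For $\beta\ne1$, the rigorous stability results that we know of concern $M=1$. Gustafson and Sigal \cite{GS} proved that the $n$-vortex is linearly stable if $n=1$ or $\beta<1$, and unstable if $n\ge2$ and $\beta>1$. Murakami recently proved uniqueness of the radial profile \cite{M1} and studied the symmetry of minimizers of degree one \cite{M2}. These results give no control over the direction of $\Phi$, which is the issue when $M\ge2$. To our knowledge, Hindmarsh's threshold has not been proved. Our main result settles its stable side, without any symmetry or smallness assumption on the competitors.

\begin{teo}\label{main}
Let $0<\beta<1$, $M\ge2$ and $n\ge1$. Every configuration with flux $2\pi n$ satisfies
\[
E(\Phi,A)\ge e_n ,
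\]
and this bound is attained. Equality holds if and only if, after a translation and a gauge transformation, $(\Phi,A)$ is given by \eqref{vortex}, where $X$ is a constant unit vector and $(f,b)$ is a positive minimizer of $R$.
\end{teo}

On the other side of the threshold, the conclusion fails even locally.

\begin{teo}\label{typeII}
Let $\beta>1$, $M\ge2$ and $n\ge1$.
\begin{enumerate}
\item At every embedded $n$-vortex, the second variation of $E$ is negative definite on a space of real dimension $2n(M-1)$.
\item The infimum of $E$ at flux $2\pi n$ equals $2\pi n$ and is not attained.
\end{enumerate}
\end{teo}

\begin{nota}
The second part of Theorem \ref{typeII} is essentially in \cite{H} and is included for completeness. The first part covers $n=1$, where the same vortex is stable in the one-component model. Thus stability for $M\ge2$ does not follow from stability for $M=1$.
\end{nota}

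The method also applies to the non-abelian semilocal strings of \cite{HT,SY}, whose stability away from self-duality was investigated in \cite{AEGKV}. Now $\Phi$ is an $N\times M$ complex matrix with $M>N$, the $A_j$ are Hermitian $N\times N$ matrices, and $B=\curl A-i[A_1,A_2]$. With Hilbert--Schmidt norms, the energy is
\begin{equation}\label{energyN}
E_N(\Phi,A)=\int_{\R^2}|D\Phi|^2+\frac12|B|^2+\frac\beta2|1-\Phi\Phi^*|^2 ,
\end{equation}
and the flux is $\int\tr B$.

\begin{teo}\label{nonab}
Let $M>N\ge1$, and consider $E_N$ at flux $2\pi n$.
\begin{enumerate}
\item If $\beta<1$, the minimum is attained and equals $e_n$. Every minimizer has the form $\Phi=\Psi U$, where $\Psi$ is an $N\times N$ field and $U$ is a constant $N\times M$ matrix with $UU^*=1$.
\item If $\beta>1$, the infimum equals $2\pi n$ and is not attained.
\end{enumerate}
\end{teo}

Let us describe the proof of Theorem \ref{main}. We split $\Phi$ into modulus and direction and reduce the problem to a scalar one, as Correia \cite{C} does for coupled Schr\"odinger systems. In that setting, freezing the direction can only lower the gradient energy. Here the direction carries flux, so it cannot simply be frozen. We use instead a family of identities of Bogomolny type, indexed by a function $\kappa$ of $|\Phi|$; weights of this kind appear in generalized self-dual models \cite{L}. If $0\le\kappa\le1$, the direction contributes with a good sign and the remaining scalar functional decreases under symmetrization. Optimizing in $\kappa$ produces a relaxed version of $R$. The last step is to show that, for $\beta<1$, relaxation does not lower the minimum.

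Section 2 fixes the functional setting. Section 3 treats the relaxed radial problem and the resulting scalar inequality. Theorems \ref{main}, \ref{typeII} and \ref{nonab} are proved in Sections 4, 5 and 6, and Section 7 lists what remains open.

\section{Preliminaries}

\begin{defi}
Fix a radial $\chi\in C_c^\infty(\R^2)$ equal to $1$ near the origin, and set $\chi_\rho=\chi(\cdot/\rho)$.
\begin{enumerate}
\item A configuration is a pair $(\Phi,A)\in H^1_{loc}\times H^1_{loc}$ with finite energy. Its flux is $\lim_{\rho\to\infty}\int\chi_\rho B$ (with $\tr B$ in the non-abelian case).
\item $\mathcal X$ is the set of pairs $(f,b)$ of real, locally absolutely continuous functions on $(0,\infty)$ with $R(f,b)<\infty$ and $b(0^+)=n$. We set $e_n=\inf_{\mathcal X}R$.
\end{enumerate}
\end{defi}

The proof of Lemma \ref{calib} shows that the flux always exists and does not depend on $\chi$.

\begin{nota}\label{radialflux}
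For $(f,b)\in\mathcal X$, formula \eqref{vortex} defines a configuration with $B=-b'/r$. Since $1-|f|$ is a radial $H^1$ function, $|f|\to1$ at infinity, and hence $\int_1^\infty b^2\,dr/r<\infty$. By the Cauchy--Schwarz inequality,
\[
\int\chi_\rho B=2\pi n+2\pi\int_0^\infty\chi_\rho'\,b\,dr\to2\pi n .
\]
\end{nota}

\begin{nota}\label{reg}
Compactly supported variations preserve the flux, so a ground state is a weak solution of \eqref{EL}. Weak solutions are smooth and real-analytic in Coulomb gauge \cite{JT,Mo}. The dilations $(\Phi(\lambda x),\lambda A(\lambda x))$ also preserve the flux. Differentiating the energy at $\lambda=1$, we see that a ground state satisfies
\begin{equation}\label{virial}
\int B^2=\beta\int(1-|\Phi|^2)^2 .
\end{equation}
The same facts hold for $E_N$, using local Coulomb gauges \cite{U}. In particular, gauge-invariant polynomials in $\Phi$ and $\Phi^*$ are analytic on $\R^2$.
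\end{nota}

\begin{defi}
Let $K=\{\kappa\in L^2(0,1):0\le\kappa\le1\}$, and extend each $\kappa\in K$ by zero to $[1,\infty)$. Set
\[
h_\kappa(t)=\int_t^\infty2s\,\kappa(s)\,ds,\qquad g_\kappa(t)=\frac{h_\kappa(0)-h_\kappa(t)}{t^2} .
\]
Call $u\in H^1_{loc}(\R^2)$ admissible if $u\ge0$, $\nabla u\in L^2$ and $1-u^2\in L^2$. For such $u$, define
\[
S_\kappa(u)=\int_{\R^2}\big(1-\kappa(u)^2\big)|\nabla u|^2+\frac\beta2(1-u^2)^2-\frac12h_\kappa(u)^2 .
\]
\end{defi}

\begin{nota}\label{cont}
We have $0\le g_\kappa\le1$ and $0\le h_\kappa(t)\le(1-t^2)_+$. The gradient of a Sobolev function vanishes a.e.\ on the preimage of a null set \cite[Theorem 6.19]{LL}, so $S_\kappa(u)$ is well defined. By dominated convergence, $S_{\kappa_k}(u)\to S_\kappa(u)$ whenever $\kappa_k\in K$ and $\kappa_k\to\kappa$ a.e.
\end{nota}

We shall use two classical results. The P\'olya--Szeg\H{o} inequality states that symmetric decreasing rearrangement does not increase the Dirichlet integral of a nonnegative function in $H^1(\R^2)$ \cite[Lemma 7.17]{LL}. Ky Fan's minimax theorem \cite{F} concerns a real function $\Lambda$ on $K\times\mathcal M$, with $K$ compact and convex and $\mathcal M$ convex. If $\Lambda$ is concave and upper semicontinuous in the first variable and convex in the second, then $\max_K\inf_{\mathcal M}\Lambda=\inf_{\mathcal M}\max_K\Lambda$.

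\section{The scalar problem}

For $0<\epsilon\le1$ and $p,w\in\R$, let
\begin{equation}\label{L}
L_\epsilon(p,w)=\min_{\epsilon\le q\le1}\Big(\frac{p^2}{q}+qw^2\Big),\qquad
L_0(p,w)=\begin{cases}p^2+w^2,&|w|\le|p|,\\ 2|pw|,&|w|\ge|p|.\end{cases}
\end{equation}
For $0\le\epsilon\le1$, denote by $R_\epsilon$ the functional obtained from \eqref{radial} by replacing $f'^2+f^2b^2/r^2$ with $L_\epsilon(f',fb/r)$. If $\epsilon>0$, then
\begin{equation}\label{compare}
\epsilon R\le R_\epsilon\le R,\qquad L_\epsilon(p,w)\le L_0(p,w)+\epsilon w^2 .
\end{equation}
The function $L_\epsilon$ is nondecreasing in $|p|$ and $|w|$. It is convex in $p$, because $p^2/q$ is jointly convex. For $(p,w)\ne0$, the optimal $q$ is the point of $[\epsilon,1]$ closest to $|p|/|w|$. Hence $L_\epsilon$ is $C^1$, with $\partial_pL_\epsilon=2p/q$ and $\partial_wL_\epsilon=2qw$.

The Euler--Lagrange equations of $R_\epsilon$ are therefore
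\begin{equation}\label{ode}
f'=\frac{qy}{r},\qquad y'=\Big(\frac{qb^2}{r}-\beta r(1-f^2)\Big)f,\qquad b'=-rB,\qquad B'=-\frac{2qf^2b}{r},
\end{equation}
where $q=q(r)\in[\epsilon,1]$ is measurable and $y,B$ are locally absolutely continuous. For $q\equiv1$ these are the equations of the vortex profile. In that case, the next lemma is an inequality of Gustafson and Sigal \cite{GS}.

\begin{lema}\label{sign}
Let $\beta\ne1$ and $0<\epsilon\le1$. Suppose that $(f,b)\in\mathcal X$ satisfies $f,b>0$ and solves \eqref{ode} for some measurable $q$ with values in $[\epsilon,1]$. Then
\[
(1-\beta)(y-fb)>0\quad\text{on }(0,\infty).
\]
\end{lema}

\begin{proof}
Set
\[
\omega(r)=\exp\int_1^r\frac{qb}{s}\,ds,\qquad \Sigma=(1-\beta)(y-fb)\,\omega,\qquad G=(1-\beta)\big(B-\beta(1-f^2)\big).
\]
From \eqref{ode},
\[
\Sigma'=r\omega fG,\qquad G'=\frac{2qf}{r}\Big(\frac{\beta\Sigma}{\omega}-(1-\beta)^2fb\Big).
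\]
In particular, $G$ is strictly decreasing near every point where $\Sigma\le0$.

Suppose that $\Sigma\le0$ and $G\le0$ at some point. Then both functions are negative immediately to its right, and they continue to decrease from there on. This contradicts $G\in L^2(r\,dr)$. Therefore $\Sigma'>0$ wherever $\Sigma\le0$.

If $\Sigma(r_0)\le0$, it follows that $\Sigma$ is negative and increasing on $(0,r_0)$. So $|\Sigma|$ stays away from zero as $r\to0$. This is impossible, since $\omega\le1$ on $(0,1)$ and finiteness of $R$ gives $\int_0^1(y-fb)^2\,dr/r<\infty$.
\end{proof}

\begin{lema}\label{relax}
Let $\beta<1$ and $0<\epsilon\le1$. Then $R_\epsilon$ attains its minimum on $\mathcal X$, and this minimum equals $e_n$. Every minimizer satisfies $|f|>0$ and $b>0$ on $(0,\infty)$.
\end{lema}

\begin{proof}
Replacing $(f,b)$ by $(\min\{|f|,1\},|b|)$ does not increase $R_\epsilon$. Take a minimizing sequence with $0\le f\le1$. By \eqref{compare}, $R$ is bounded along it, and the Cauchy--Schwarz inequality gives $|b(r)-n|\le Cr$. A subsequence thus converges weakly in $H^1_{loc}(0,\infty)$ and locally uniformly. The integrand is nonnegative, continuous and convex in $(f',b')$, so $R_\epsilon$ is lower semicontinuous. The limit belongs to $\mathcal X$ and is a minimizer.

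Let $(f,b)$ be any minimizer. Since $(|f|,|b|)$ is one too, we may assume $f,b\ge0$. It solves \eqref{ode}, with $q$ the optimal value in \eqref{L}. At a zero of $f$ we must have $y=0$, as otherwise $f$ would change sign. The first two equations of \eqref{ode} form a linear system for $(f,y)$ with locally bounded coefficients, so this would force $f\equiv0$, which has infinite energy. Thus $f>0$. The same argument for $(b,B)$, together with $b(0^+)=n$, gives $b>0$.

Lemma \ref{sign} now yields $y>fb$, that is, $q<f'/(fb/r)$ a.e. Since $q$ is the point of $[\epsilon,1]$ closest to this ratio, $q=1$ a.e. Hence $R_\epsilon(f,b)=R(f,b)\ge e_n$. The opposite inequality follows from $R_\epsilon\le R$.
\end{proof}

\begin{prop}\label{scalar}
Let $\beta<1$, and let $f$ be an admissible radial nondecreasing function with $0\le f\le1$. Then there exists $\kappa\in K$ such that
\[
2\pi n\,h_\kappa(0)+S_\kappa(f)\ge e_n .
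\]
\end{prop}

\begin{proof}
Let $\mathcal M$ be the set of continuous radial functions $H$, compactly supported in $\R^2\setminus\{0\}$, with $\int H=2\pi n$. This convex set is dense in the radial subspace of $L^2(\R^2)$. Indeed, the integral can be adjusted by adding a multiple of $\rho^{-2}H(\cdot/\rho)$, whose norm tends to zero as $\rho\to\infty$. Define
\[
\Lambda(\kappa,H)=2\pi n\,h_\kappa(0)+\int_{\R^2}\big(1-\kappa(f)^2\big)|\nabla f|^2+\frac\beta2(1-f^2)^2+\frac12H^2-H\,h_\kappa(f).
\]
By density, $\inf_{H}\Lambda(\kappa,H)=2\pi n\,h_\kappa(0)+S_\kappa(f)$. The function $\Lambda$ is convex in $H$. In $\kappa$ it is concave and, as in Remark \ref{cont}, strongly continuous. It is therefore weakly upper semicontinuous on the weakly compact set $K$. By the minimax theorem, it suffices to prove that
\begin{equation}\label{goal}
\max_{\kappa\in K}\Lambda(\kappa,H)\ge e_n\quad\text{for every }H\in\mathcal M .
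\end{equation}

Fix $H$, and put $b(r)=n-\int_0^rH(s)s\,ds$ and $f_0=f(0^+)$. Then $b=n$ near $0$ and $b=0$ for large $r$. An integration by parts gives
\[
n\,h_\kappa(0)-\int_0^\infty H\,h_\kappa(f)\,r\,dr=n\int_0^{f_0}2s\kappa(s)\,ds+\int_0^\infty2\kappa(f)ff'b\,dr .
\]
Since $f$ is monotone, it is injective on $\{f'>0\}$. We can therefore choose $\kappa\in K$ with
\[
\kappa=1\ \text{on }(0,f_0),\qquad \kappa(f(r))=\min\Big\{1,\frac{fb_+}{rf'}\Big\}\ \text{where }f'(r)>0 .
\]
With this choice, $(1-\kappa(f)^2)f'^2+2\kappa(f)f'fb/r=L_0(f',fb_+/r)$ a.e. Also $|(b_+)'|\le r|H|$. Hence
\begin{equation}\label{dual}
\Lambda(\kappa,H)\ge2\pi nf_0^2+R_0(f,b_+).
\end{equation}

Take $\delta>0$ so small that $b=n$ on $(0,\delta)$. Let $f_\delta(r)=f(\delta)(r/\delta)^n$ for $r<\delta$ and $f_\delta=f$ otherwise. Then $(f_\delta,b_+)\in\mathcal X$. Lemma \ref{relax} and \eqref{compare}, with $\epsilon\to0$, give $R_0(f_\delta,b_+)\ge e_n$. On $(0,\delta)$ we have $f_\delta'=nf_\delta/r$, so this interval contributes at most $2\pi nf(\delta)^2+\beta\pi\delta^2/2$. Thus
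\[
e_n\le2\pi nf(\delta)^2+\frac{\beta\pi\delta^2}{2}+R_0(f,b_+).
\]
Letting $\delta\to0$ and using \eqref{dual}, we obtain \eqref{goal}.
\end{proof}

The next lemma removes the symmetry assumption. Only $N=1$ is needed for Theorem \ref{main}.

\begin{lema}\label{rearr}
Let $u_1,\dots,u_N$ be admissible. Let $f:\R^2\to[0,1]$ be the radial nondecreasing function such that $|\{f<t\}|=\sum_a|\{u_a<t\}|$ for $0<t<1$. Then $f$ is admissible and, for every $\kappa\in K$,
\begin{equation}\label{PS}
\sum_a\int_{\{u_a<1\}}\big(1-\kappa(u_a)^2\big)|\nabla u_a|^2\ge\int\big(1-\kappa(f)^2\big)|\nabla f|^2 .
\end{equation}
Consequently $\sum_aS_\kappa(u_a)\ge S_\kappa(f)$. If equality holds here, then $u_a\le1$ for all $a$ and \eqref{PS} is an equality.
\end{lema}

\begin{proof}
Let $P(t)=\int_t^1\sqrt{1-\kappa^2}$ for $t\le1$ and $P(t)=0$ for $t\ge1$. Then $0\le P(u_a)\in H^1(\R^2)$, and the left side of \eqref{PS} is $\sum_a\|\nabla P(u_a)\|_2^2$. For $\eta>0$, the symmetric decreasing rearrangements of the functions $(P(u_a)-\eta)_+$ have compact support. Translate them so that their supports are disjoint, and add them. The rearrangement of the sum is $(P(f)-\eta)_+$. Applying the P\'olya--Szeg\H{o} inequality at both steps and letting $\eta\to0$, we obtain
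\[
\|\nabla P(f)\|_2^2\le\sum_a\|\nabla P(u_a)\|_2^2 .
\]
For $\kappa=0$ this shows that $f$ is admissible, and for general $\kappa$ it is \eqref{PS}. The terms without derivatives are preserved on the sets $\{u_a<1\}$. On $\{u_a>1\}$, the integrand of $S_\kappa$ is strictly positive.
\end{proof}

\section{Proof of Theorem \ref{main}}

Given a configuration, set $u=|\Phi|$, which is admissible. Where $u>0$, decompose
\[
D_j\Phi=(\partial_ju+iv_j)\frac{\Phi}{u}+Y_j,\qquad v_j\in\R,\qquad\langle\Phi,Y_j\rangle=0 .
\]
On $\{u=0\}$ we have $D\Phi=0$ a.e., and we set $v=0$, $Y=0$. Thus $|D\Phi|^2=|\nabla u|^2+|v|^2+|Y|^2$ and $J=uv$. The field $Y$ measures the variation of the complex line spanned by $\Phi$.

\begin{lema}\label{calib}
Let $\beta>0$. For every configuration with flux $2\pi n$ and every $\kappa\in K$,
\begin{equation}\label{key}
E(\Phi,A)\ge2\pi n\,h_\kappa(0)+S_\kappa(u)+\int\frac12\big(B-h_\kappa(u)\big)^2+\big(1-g_\kappa(u)\big)|Y|^2 .
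\end{equation}
\end{lema}

\begin{proof}
By Remark \ref{cont} and dominated convergence, we may assume $\kappa\in C_c^\infty(0,1)$. Write $h=h_\kappa$ and $g=g_\kappa$. Since $[D_1,D_2]=-iB$, smooth fields satisfy
\begin{equation}\label{curlJ}
\curl J=2\im\langle D_1\Phi,D_2\Phi\rangle-u^2B .
\end{equation}
Using $2g(t)+tg'(t)=2\kappa(t)$, we deduce
\begin{equation}\label{null}
\curl\big(g(u)J\big)=2\kappa(u)(v_2\partial_1u-v_1\partial_2u)+2g(u)\im\langle Y_1,Y_2\rangle+h(u)B-h(0)B .
\end{equation}
The field $g(u)J$ is linear in $D\Phi$. The right side is the sum of a quadratic form in $D\Phi$ and a multiple of $B$. All coefficients are bounded continuous functions of $\Phi$. Hence \eqref{null} extends by mollification to fields in $H^1_{loc}$.

Multiply \eqref{null} by $\chi_\rho$ and integrate. Since $g(u)J\in L^2$ and $\nabla\chi_\rho\rightharpoonup0$ in $L^2$, the left side tends to zero. The first three terms on the right are integrable, so
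\[
2\pi n\,h(0)=\int2\kappa(u)(v_2\partial_1u-v_1\partial_2u)+2g(u)\im\langle Y_1,Y_2\rangle+h(u)B .
\]
Subtract this from \eqref{energy}. Then \eqref{key} follows from
\begin{align*}
|v|^2-2\kappa(u)(v_2\partial_1u-v_1\partial_2u)&\ge-\kappa(u)^2|\nabla u|^2,\\
|Y|^2-2g(u)\im\langle Y_1,Y_2\rangle&\ge(1-g(u))|Y|^2,\\
\tfrac12B^2-h(u)B&=\tfrac12(B-h(u))^2-\tfrac12h(u)^2.\qedhere
\end{align*}
\end{proof}

Now let $\beta<1$. Given a configuration with flux $2\pi n$, let $f$ be the rearrangement of $u$ from Lemma \ref{rearr}, and choose $\kappa$ by Proposition \ref{scalar}. Since $g_\kappa\le1$,
\begin{equation}\label{chain}
E(\Phi,A)\ge2\pi n\,h_\kappa(0)+S_\kappa(u)\ge2\pi n\,h_\kappa(0)+S_\kappa(f)\ge e_n .
\end{equation}
By Lemma \ref{relax} with $\epsilon=1$, the functional $R$ has a positive minimizer. By Remark \ref{radialflux}, each such minimizer defines a configuration with flux $2\pi n$ and energy $e_n$.

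It remains to identify all ground states. Let $(\Phi,A)$ be one, written in a Coulomb gauge, so that it is analytic. Equality holds throughout \eqref{chain}. Therefore \eqref{PS} is an equality and
\begin{equation}\label{equal}
u\le1,\qquad B=h_\kappa(u),\qquad(1-g_\kappa(u))|Y|^2=0 .
\end{equation}

\medskip\noindent\textit{Step 1: the set $T=\{t\in(\inf u,1):\kappa(t)<1\}$ has positive measure.} Otherwise \eqref{equal} gives $B=1-u^2$. Since $\beta\ne1$, identity \eqref{virial} then forces $B=0$, which contradicts $n\ge1$.

\medskip\noindent\textit{Step 2: the direction is constant.} By Step 1, $g_\kappa(t)<1$ for $t$ close to $1$. Since $1-u^2\in L^2$, there is an open disc on which $u>0$ and $g_\kappa(u)<1$. On this disc $Y=0$, so $\partial_j\Phi\in\C\Phi$ and the line $\C\Phi$ is constant. Let $X$ be a unit vector spanning it. The analytic function $\Phi-\langle X,\Phi\rangle X$ vanishes on the disc, hence everywhere. Thus $\Phi=\phi X$ with $\phi:\R^2\to\C$.

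\medskip\noindent\textit{Step 3: $u$ and $B$ are radial.} The function $u^2$ is analytic and nonconstant, so its critical set has measure zero. Let $\mu(t)=|\{u<t\}|$. By the coarea formula and the Cauchy--Schwarz and isoperimetric inequalities, for a.e.\ $t\in(\inf u,1)$,
\[
\int_{\{u=t\}}|\nabla u|\ge\frac{\mathcal H^1(\{u=t\})^2}{\mu'(t)}\ge\frac{4\pi\mu(t)}{\mu'(t)}=\int_{\{f=t\}}|\nabla f| .
\]
Integrating against $1-\kappa(t)^2$ gives \eqref{PS}. Both inequalities are therefore equalities for a.e.\ $t\in T$. Pick such a $t$ which is a regular value of $u$. Then $\Gamma=\{u=t\}$ is a circle, and $|\nabla u|$ is constant on it. After a translation, $\Gamma$ is centred at the origin. Since $B$ is a function of $u$, the four quantities $u,\partial_ru,B,\partial_rB$ are constant on $\Gamma$.

Near $\Gamma$, write locally $\phi=ue^{i\vartheta}$, so that $J=u^2(\nabla\vartheta-A)$. Then \eqref{EL} implies
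\[
\Delta u=\frac{|\nabla B|^2}{4u^3}-\beta(1-u^2)u,\qquad\operatorname{div}\frac{\nabla B}{u^2}=2B .
\]
These equations determine all derivatives of $(u,B)$ on $\Gamma$ from the Cauchy data. Any rotation of $(u,B)$ solves the same equations with the same data. By analyticity, $u^2$ and $B$ are radial on $\R^2$.

\medskip\noindent\textit{Step 4: conclusion.} Pass to the Coulomb gauge $A=a(r)\,d\theta$, where $a(r)=\int_0^rB(s)s\,ds$. By \eqref{EL}, near $\Gamma$ the closed form $d\vartheta=A+J/u^2$ is a radial function times $d\theta$. It therefore equals $k\,d\theta$ for some integer $k$. After absorbing a constant phase into $X$, the function $F=e^{-ik\theta}\phi$ is real, positive and radial near $\Gamma$. By analyticity, it is real and radial on $\R^2\setminus\{0\}$.

The computation in Remark \ref{radialflux}, applied to $(F,k-a)$, shows that the flux is $2\pi k$. Hence $k=n$, and $(F,n-a)$ minimizes $R$. It is positive by Lemma \ref{relax}. \qed

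\section{The case $\beta>1$: instability}

\noindent\textit{Proof of Theorem \ref{typeII}.} \textit{First part.} Let $(\phi X,A)$ be an embedded $n$-vortex, with $\phi=f(r)e^{in\theta}$. If $\Xi\in L^4$ takes values in $X^\perp$ and $D\Xi\in L^2$, then
\[
E(\phi X+t\,\Xi,A)=E(\phi X,A)+t^2Q(\Xi)+\frac{\beta t^4}{2}\int|\Xi|^4,\qquad Q(\Xi)=\int|D\Xi|^2-\beta(1-f^2)|\Xi|^2 .
\]
The flux is unchanged. Let $z=x_1+ix_2$. Since $\phi$ is analytic, near the origin it equals $z^n$ times a power series in $r^2$. For $1\le\ell\le n$, the function
\[
\xi_\ell=z^{-\ell}\phi=r^{-\ell}f(r)e^{i(n-\ell)\theta}
\]
is therefore smooth. Moreover $\xi_\ell\in L^4$ and $D\xi_\ell\in L^2$. Using \eqref{ode} with $q\equiv1$, we compute
\begin{align*}
r\big(|D\xi_\ell|^2-\beta(1-f^2)|\xi_\ell|^2\big)
&=r^{-2\ell}\Big((rff')'-2\ell ff'+\frac{2\ell(\ell-b)f^2}{r}\Big)\\
&=\Big(r^{-2\ell}f\,(rf'-\ell f)\Big)'+2\ell\,r^{-2\ell-1}f\,(rf'-fb).
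\end{align*}
The boundary term tends to zero at the origin, because $f=O(r^n)$ and $rf'-nf=O(r^{n+2})$. It also tends to zero along a sequence $r\to\infty$, because $f$ is bounded and $\int f'^2r\,dr<\infty$. By Lemma \ref{sign},
\[
Q(\xi_\ell)=4\pi\ell\int_0^\infty r^{-2\ell-1}f\,(rf'-fb)\,dr<0 .
\]
Different angular modes are orthogonal for $Q$. Hence $Q$ is negative definite on the space of fields $\sum_{\ell=1}^n\xi_\ell X_\ell$ with constant vectors $X_\ell\in X^\perp$. This space has real dimension $2n(M-1)$.

\medskip\noindent\textit{Second part.} Take $\kappa=1$ on $(0,1)$ in Lemma \ref{calib}. Then $h_\kappa(t)=(1-t^2)_+$ and
\[
E(\Phi,A)\ge2\pi n+\frac{\beta-1}{2}\int(1-u^2)^2+\frac12\int\big(B-(1-u^2)_+\big)^2 .
\]
If both integrals vanished, we would have $B=0$. So $E>2\pi n$. Now consider
\begin{equation}\label{lump}
\Phi_\lambda=\frac{(z^n,\lambda^n,0,\dots,0)}{\sqrt{r^{2n}+\lambda^{2n}}},\qquad
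A_\lambda=\im\langle\Phi_\lambda,d\Phi_\lambda\rangle=\frac{nr^{2n}}{r^{2n}+\lambda^{2n}}\,d\theta .
\end{equation}
This configuration has flux $2\pi n$ and satisfies $|\Phi_\lambda|=1$, $J=0$ and $(D_1+iD_2)\Phi_\lambda=0$. By \eqref{curlJ}, $|D\Phi_\lambda|^2=B$. Its energy is thus $2\pi n+C_n\lambda^{-2}$, which tends to $2\pi n$ as $\lambda\to\infty$. \qed

\section{Non-abelian semilocal strings}

Let $(\Phi,A)$ be a configuration for $E_N$. Set $\varrho=\Phi\Phi^*$, and let $u_1\le\dots\le u_N$ be the singular values of $\Phi$. They are Lipschitz functions of $\Phi$, so they belong to $H^1_{loc}$. Let $\Pi$ be the orthogonal projection onto the row space of $\Phi$, acting on the right, and set $Y_j=D_j\Phi\,(1-\Pi)$.

\begin{lema}\label{calibN}
The functions $u_a$ are admissible. If the flux is $2\pi n$ and $\kappa\in K$, then
\[
E_N(\Phi,A)\ge2\pi n\,h_\kappa(0)+\sum_aS_\kappa(u_a)+\frac12\int\big|B-h_\kappa(\varrho^{1/2})\big|^2+\int_{\{u_1>0\}}\big(1-\max_ag_\kappa(u_a)\big)|Y|^2 .
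\]
\end{lema}

\begin{proof}
At a given point, apply constant unitary matrices on both sides so that
\[
\Phi=\big(\operatorname{diag}(u_a),\,0\big),\qquad D_j\Phi=(Z_j,\,V_j),
\]
where $Z_j$ is $N\times N$. If $u_1>0$, then $Y_j=(0,V_j)$. The covariant derivative $D_j\varrho=\partial_j\varrho-i[A_j,\varrho]$ has entries
\[
(D_j\varrho)^{ab}=u_bZ_j^{ab}+u_a\overline{Z_j^{ba}} .
\]

We first claim that $\partial_ju_a=\re Z_j^{aa}$ a.e.\ on $\{u_a>0\}$. At almost every point, $\Phi$ and all the $u_a$ have classical partial derivatives. Consider the compression of $\partial_j\varrho$ to an eigenspace of $\varrho$. By first-order perturbation theory, its eigenvalues in increasing order are the right derivatives of the corresponding $u_a^2$. In decreasing order, they are the left derivatives. The two lists agree, so the compression is scalar. Since $[A_j,\varrho]$ compresses to zero, $\partial_j(u_a^2)=(D_j\varrho)^{aa}$, which proves the claim. As $\nabla u_a=0$ a.e.\ on $\{u_a=0\}$, we obtain $|\nabla u_a|\le|\re Z^{aa}|$ a.e. In particular, $u_a$ is admissible.

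As before, we may assume $\kappa\in C_c^\infty(0,1)$. Define the smooth function $\gamma$ by $\gamma(t^2)=g_\kappa(t)$, and set
\[
\mathcal J_j=\im\tr\big(\Phi^*\gamma(\varrho)D_j\Phi\big)\in L^2 .
\]
Let $\gamma_{ab}$ be the divided difference of $\gamma$ at $u_a^2,u_b^2$, understood as a derivative when these coincide. For smooth fields, $(D_j\gamma(\varrho))^{ab}=\gamma_{ab}(D_j\varrho)^{ab}$, and so
\[
\tr\big(\Phi^*(D_1\gamma(\varrho))D_2\Phi\big)=\sum_{a,b}\gamma_{ab}\Big(u_au_bZ_1^{ab}Z_2^{ba}+u_a^2\,\overline{Z_1^{ba}}Z_2^{ba}\Big).
\]
The sum of the first terms is symmetric in the indices $1,2$ and drops out of the curl. Denoting the rows of $V_j$ by $V_j^a$, we find
\[
\curl\mathcal J=2\sum_{a,b}c_{ab}\im\big(\overline{Z_1^{ba}}Z_2^{ba}\big)+2\sum_ag_\kappa(u_a)\im\langle V_1^a,V_2^a\rangle+\tr\big(h_\kappa(\varrho^{1/2})B\big)-h_\kappa(0)\tr B .
\]
Here $c_{ab}=\gamma(u_b^2)+u_a^2\gamma_{ab}$ is the divided difference of $s\mapsto s\gamma(s)$, whose derivative is $\kappa(\sqrt s)$. Thus $0\le c_{ab}\le1$ and $c_{aa}=\kappa(u_a)$.

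The coefficients are again bounded, so the identity extends to $H^1_{loc}$. Integrate it as in Lemma \ref{calib} and subtract it from \eqref{energyN}. The entry $Z^{aa}$ contributes at least $(1-\kappa(u_a)^2)|\nabla u_a|^2$. The off-diagonal entries contribute a nonnegative amount, and the row $V^a$ contributes at least $(1-g_\kappa(u_a))|V^a|^2$. Completing the square in $B$ gives the lemma.
\end{proof}

\noindent\textit{Proof of Theorem \ref{nonab}.} A two-component abelian configuration $((\phi_1,\phi_2),A)$ embeds in the $U(N)$ model with the same energy and flux. To see this, take $\Phi^{11}=\phi_1$, $\Phi^{1,N+1}=\phi_2$, $\Phi^{aa}=1$ for $2\le a\le N$, all other entries zero, and the potential $\operatorname{diag}(A,0,\dots,0)$. Embedding the minimizing vortex, or the configurations \eqref{lump}, gives the required upper bounds.

Let $\beta>1$. Lemma \ref{calibN} with $\kappa=1$ gives $E_N\ge2\pi n$. Equality would force $\varrho=1$ and $B=0$, which is impossible.

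Let $\beta<1$. Lemmas \ref{calibN} and \ref{rearr}, with $\kappa$ chosen by Proposition \ref{scalar}, give $E_N\ge e_n$. For a minimizer, equality implies that $\varrho\le1$, that $B=h_\kappa(\varrho^{1/2})$, and that the last integral in Lemma \ref{calibN} vanishes. If $\kappa=1$ a.e.\ on $(0,1)$, then $B=1-\varrho$, and the identity $\int|B|^2=\beta\int|1-\varrho|^2$ forces $B=0$. Therefore $g_\kappa<1$ near $t=1$.

Since $1-\varrho\in L^2$, there is an open disc on which all the $u_a$ are close to $1$. On this disc $\Pi$ is smooth and $Y=0$. Differentiating $\Phi(1-\Pi)=0$ gives $\Phi\,\partial_j\Pi=Y_j=0$, and hence $\Pi\,\partial_j\Pi=0$. Adding the adjoint of this equation yields $\partial_j\Pi=0$. So $\Pi$ equals a constant projection $\Pi_0$ of rank $N$ on the disc. The analytic function $|\Phi(1-\Pi_0)|^2$ then vanishes on $\R^2$. Writing $\Pi_0=U^*U$ with $UU^*=1$, we obtain $\Phi=(\Phi U^*)U$. \qed

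\section{Further comments}

Uniqueness of the radial profile was not used above. Combined with the uniqueness theorem of \cite{M1}, Theorem \ref{main} shows that the ground states for $\beta<1$ form a single orbit under translations, gauge transformations and $U(M)$.

Theorem \ref{main} concerns global minimizers. We do not know whether, for $\beta<1$, system \eqref{EL} has finite-energy solutions of higher energy whose direction is not constant. Likewise, Theorem \ref{typeII} does not rule out local minimizers other than embedded vortices when $\beta>1$.

In Theorem \ref{nonab}, the $U(1)$ and $SU(N)$ factors have the same gauge coupling and the same quartic coupling. This is why the lower bound splits into a sum over singular values. With unequal couplings the singular values interact, and Lemma \ref{rearr} would have to be replaced.

\end{document}
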